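\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{tw}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{ex}[dfn]{Example}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\title{\bf CIR equations with dependent L\'evy noise:\\ rigidity and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
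We ask which affine term structure models are generated by a short rate equation
$$
\dd R(t)=F(R(t))\dd t+\sum_{i=1}^{d}G_i(R(t-))\dd Z_i(t),
$$
when the L\'evy martingale $Z$ may have any dimension and any dependence structure. First we show that the state-dependent jump measure of such a model, if nonzero, obeys power laws at zero and at infinity up to logarithmic factors, with indices $\alpha$ and $\beta$ such that $1<\beta\leq\alpha<2$. Then we give a complete answer for jump densities which equal $v^{-1-\alpha}(1+v)^{\alpha-\beta}$ times a positive H\"older function of $v/(1+v)$. If $\beta>\alpha$, none of them occurs. If $\beta=\alpha$, only the stable ones occur. If $\beta<\alpha$, all of them occur, and each is produced by finitely many dependent stable processes with coefficients $G_k(x)=x^{1/\alpha_k}$. The H\"older condition cannot be weakened to continuity, and no fixed dimension suffices. We also find all equations on a plane with $G(0)=0$ which produce non-stable jumps.
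\end{abstract}

\tableofcontents

\section{Introduction}

We study the stochastic equation
\begin{equation}\label{eq}
\dd R(t)=F(R(t))\dd t+\sum_{i=1}^{d}G_i(R(t-))\dd Z_i(t),\quad R(0)=x\geq0,
\end{equation}
in which $F$ and $G=(G_1,\dots,G_d)$ are continuous on $[0,\infty)$ and $Z=(Z_1,\dots,Z_d)$ is a L\'evy process and a martingale. A nonnegative solution is read as a short rate. Following Barski and \L ochowski \cite{BL22}, we call \eqref{eq} a {\it generating equation} if it has a nonnegative solution for every $x\geq0$ and, for some deterministic $A,B$, the affine bond prices
$$
P(t,T)=e^{-A(T-t)-B(T-t)R(t)},\qquad P(T,T)=1,
$$
become local martingales after discounting at the rate $R$. By a theorem of Filipovi\'c \cite{Fil}, $R$ is then a continuous-state branching process with immigration (CBI process), see \cite{KW}. In the state $x$ it jumps with intensity $m(\dd v)+x\mu(\dd v)$. We call $\mu$ the {\it branching measure}.

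The drift, the diffusion term and the measure $m$ are easy to produce, so the classification of generating equations is a question about $\mu$. Any $\mu$ can be obtained by thinning a Poisson random measure, see \cite{DL}, but that construction does not have the form \eqref{eq}. Which branching measures can be obtained from finitely many L\'evy processes?

For $d=1$, Barski and Zabczyk \cite{BZ} proved that $\mu$ either vanishes, as in the Cox-Ingersoll-Ross (CIR) model \cite{CIR}, or is a stable measure $Cv^{-1-\alpha}\dd v$. The problem for $d>1$ was posed in \cite{BL22}. For independent coordinates with regularly varying Laplace exponents it was shown there, see also \cite{BL24a}, that $\mu$ is a finite sum of stable measures. This class contains the $\alpha$-CIR model of Jiao, Ma and Scotti \cite{JMS}. For dependent coordinates, \cite{BL22} and \cite{BL24b} prove that $\mu$ is stable if the radial parts of the L\'evy measure of $Z$ are equal or comparable and $G(x)/|G(x)|$ converges at zero. In each of these results the equation reduces to one with independent stable noises.

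In this paper nothing is assumed about the law of $Z$, and the outcome is quite different. Our first result, Theorem \ref{thA}, says that every nonzero branching measure satisfies
$$
C^{-1}(z^\alpha+z^\beta)\leq\int_0^\infty(e^{-zv}-1+zv)\mu(\dd v)\leq C(z^\alpha+z^\beta)(1+|\ln z|)^{\kappa_d},\quad z>0,
$$
for some $1<\beta\leq\alpha<2$. Power-law behaviour is therefore forced by the finite dimension of the noise. In particular, finite and exponentially tempered stable measures never occur.

This directs attention to the measures
\begin{equation}\label{layered}
\mu(\dd v)=\ell\Big(\frac{v}{1+v}\Big)\frac{(1+v)^{\alpha-\beta}}{v^{1+\alpha}}\,\dd v,\qquad \alpha<2,\quad\beta>1,
\end{equation}
whose densities behave like $v^{-1-\alpha}$ at zero and like $v^{-1-\beta}$ at infinity, and have an arbitrary shape in between. Our main result, Theorem \ref{thB}, states that for a positive H\"older function $\ell$ on $[0,1]$
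\begin{center}
{\it the measure \eqref{layered} comes from a generating equation\\ if and only if it is stable or $\beta<\alpha$.}
\end{center}
Moreover, the whole model is then given by the unique strong solution of
\begin{equation}\label{can}
\dd R(t)=(aR(t)+b)\dd t+\sqrt{2cR(t)}\,\dd W(t)+\dd L(t)+\sum_{k=1}^{g}R(t-)^{1/\alpha_k}\dd Z_k(t),
\end{equation}
where $W$ is a Wiener process, $L$ is a compensated subordinator and each $Z_k$ is $\alpha_k$-stable. The sum in \eqref{can} has the form found in \cite{BL22}, except that the $Z_k$ may be dependent and may jump in both directions. With this freedom, finitely many stable processes reproduce an arbitrary function $\ell$ exactly. The theorem fails for continuous $\ell$, and $g$ cannot be bounded in terms of $\alpha$ and $\beta$. We do not give a criterion for densities with logarithmic or oscillating factors.

The vector $(Z_1,\dots,Z_g)$ in \eqref{can} is operator stable in the sense of Sharpe \cite{Sh}. One-dimensional marginals of operator stable laws are known not to be stable in general. They were studied by Meerschaert and Scheffler \cite{MS} and, in the semistable case, by Kern and Scheffler \cite{KS}. Our construction shows that their L\'evy measures include all the measures \eqref{layered} with $\beta<\alpha$ and H\"older $\ell$.

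Section \ref{s2} fixes the setting and introduces the equations \eqref{can}. Section \ref{s3} treats arbitrary noise. Its main result is Theorem \ref{thA}, and the case $d=2$ is described in Subsection \ref{splane}. Theorem \ref{thB} is stated in Section \ref{s4} and proved in Subsection \ref{sproofB}, after three lemmas in Subsection \ref{sauxB}. Two standard arguments are left to the Appendix.

\section{Preliminaries}\label{s2}

\subsection{Setup for the equation}

The law of a L\'evy martingale $Z$ in $\R^d$ is determined by the covariance matrix $Q$ of its Wiener part and by its L\'evy measure $\nu$, which satisfies $\int(|y|\wedge|y|^2)\nu(\dd y)<\infty$. For $\lambda\in\R^d$ let $\nu_\lambda$ be the image of $\nu$ under $y\mapsto\langle\lambda,y\rangle$, restricted to $\R\setminus\{0\}$.

Let $\cM$ be the set of nonzero measures $\mu$ on $(0,\infty)$ with $\int(v\wedge v^2)\mu(\dd v)<\infty$, and put
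$$
H(z):=e^{-z}-1+z,\qquad J_\mu(z):=\int_0^\infty H(zv)\mu(\dd v),\qquad z\geq0 .
$$
We write $f\asymp g$ if $f/g$ lies between two positive constants. The function $H$ is convex and $H(z)\asymp z\wedge z^2$. For $\mu\in\cM$, the function $J_\mu$ is an increasing homeomorphism of $[0,\infty)$ which determines $\mu$. By dominated convergence,
\begin{equation}\label{Jlim}
\lim_{z\to0}J_\mu(z)/z=0,\qquad\lim_{z\to\infty}J_\mu(z)/z^2=0 .
\end{equation}
The measure $\mu$ is stable exactly when $J_\mu$ is a multiple of a power. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Projections of the noise and problem formulation}

We use the following part of \cite[Proposition 2.1]{BL22}, which rests on \cite[Theorem 5.3]{Fil}.

\begin{prop}\label{pre}
If \eqref{eq} is a generating equation, then $F(x)=ax+b$ and
\begin{equation}\label{proj}
\tfrac12\langle QG(x),G(x)\rangle=cx,\qquad\nu_{G(x)}=m+x\mu,\qquad x\geq0,
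\end{equation}
where $c\geq0$, $m$ is a measure on $(0,\infty)$ with a finite first moment, and $\mu\in\cM\cup\{0\}$.
\end{prop}

Conversely, call $(a,b,c,m)$ {\it admissible} if $a\in\R$, $c\geq0$ and $\int v\,m(\dd v)\leq b<\infty$. For such parameters and $\mu\in\cM$, the CBI process with generator
\begin{equation}\label{gen}
\mathcal Af(x)=cxf''(x)+(ax+b)f'(x)+\int_0^\infty\big(f(x+v)-f(x)-vf'(x)\big)\big(m(\dd v)+x\mu(\dd v)\big)
\end{equation}
yields affine bond prices, see \cite{Fil}.

\begin{dfn}
A measure $\mu\in\cM$ is \emph{attainable in dimension $d$} if \eqref{proj} holds for some generating equation with noise in $\R^d$. It is \emph{attainable} if this is so for some $d$.
\end{dfn}

Our problem is to describe the attainable measures. The definition allows arbitrary $c$ and $m$.

\subsection{Canonical equations and examples}

Fix distinct indices $\alpha_1,\dots,\alpha_g\in(1,2)$. For $y\in\R^g$ and $x\geq0$ put
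$$
f_y(x):=\sum_{k=1}^gy_kx^{1/\alpha_k},\qquad D_x:=\mathrm{diag}(x^{1/\alpha_1},\dots,x^{1/\alpha_g}).
$$
Let $\Lambda$ be the set of those $y\neq0$ for which $f_y$ is nondecreasing. Such an $f_y$ is a homeomorphism of $[0,\infty)$, analytic on $(0,\infty)$. For an increasing homeomorphism $f$ of $[0,\infty)$ let $\mu_f$ be the image of $x^{-2}\dd x$ under $f$, so that
\begin{equation}\label{tail}
\mu_f((v,\infty))=1/f^{-1}(v),\qquad v>0 .
\end{equation}

\begin{dfn}
A measure $\mu$ is \emph{canonical} if, for some $g$ and $\alpha_1,\dots,\alpha_g$,
$$
\mu=\int_\Lambda\mu_{f_y}\,\sigma(\dd y),
$$
where $\sigma$ is a nonzero measure on $\Lambda$ with $\int\sum_k|y_k|^{\alpha_k}\sigma(\dd y)<\infty$.
\end{dfn}

\begin{prop}\label{pcan}
Let $\mu$ be canonical. Then $\mu\in\cM$, and there is a L\'evy martingale $(Z_1,\dots,Z_g)$, with $Z_k$ being $\alpha_k$-stable, which has the following property. Let $(a,b,c,m)$ be admissible. Let $W$ be a Wiener process and $L$ a compensated subordinator with L\'evy measure $m$, such that $W$, $L$ and $(Z_1,\dots,Z_g)$ are independent. Then, for every initial value $x\geq0$, equation \eqref{can} has a unique nonnegative strong solution, and this solution is the CBI process with generator \eqref{gen}. In particular, $\mu$ is attainable.
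\end{prop}

The proof is given in the Appendix. Coordinates which vanish identically are discarded.

\begin{ex}
{\rm If $\sigma$ is carried by the positive half-axes, then the $Z_k$ are independent and $\mu$ is a sum of stable measures, as in \cite{BL22}. If $g=2$ and $\sigma$ is the unit mass at $(1,1)$, then $Z_1$ and $Z_2$ always jump together, and $T=\mu((v,\infty))$ is the solution of $T^{-1/\alpha_1}+T^{-1/\alpha_2}=v$.}
\end{ex}

\begin{ex}\label{exlog}
{\rm Let $\alpha\in(1,2)$ and $f(x)=x^{1/\alpha}(4+\ln^2x)$. Take $G(x)=x^{1/\alpha}(4+\ln^2x,\,2\ln x,\,1)$, and let $\nu$ be the image of $r^{-2}\dd r$ under $y(r)=r^{1/\alpha}(1,\ln r,\ln^2r)$. Then $\langle G(x),y(r)\rangle=f(xr)$, so $\nu_{G(x)}=x\mu_f$. The derivative $f'$ is positive and comparable to a decreasing function. Hence $0\leq f(x)-f(x')\leq Cf(x-x')$ for $x>x'$, and the existence criterion \eqref{YW} of the Appendix holds. Thus $\mu_f$ is attainable in dimension $3$. By \eqref{tail}, $J_{\mu_f}(z)\asymp z^\alpha(1+|\ln z|)^{2\alpha}$.}
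\end{ex}

\section{General L\'evy noise}\label{s3}

\subsection{Main results}

\begin{tw}\label{thA}
Let $\mu$ be attainable in dimension $d$, and put $\kappa_d:=8d(2d+1)\ln(2d)$.
\begin{enumerate}[(A)]
\item There exist $1<\beta\leq\alpha<2$ and $C>0$ such that
\begin{equation}\label{bounds}
C^{-1}(z^\alpha+z^\beta)\leq J_\mu(z)\leq C(z^\alpha+z^\beta)(1+|\ln z|)^{\kappa_d},\qquad z>0 .
\end{equation}
\item If, in addition, $z^{-\alpha}J_\mu(z)$ is bounded on $(0,\infty)$ and $J_\mu$ varies regularly at zero, then $\mu$ is $\alpha$-stable.
\end{enumerate}
\end{tw}

By Example \ref{exlog}, the logarithmic factor cannot be omitted.

\begin{cor}\label{mom}
Let $\mu$ be attainable and let $\alpha,\beta$ be as in \eqref{bounds}. Then
$$
\int_{(0,1]}v^p\mu(\dd v)<\infty\iff p>\alpha,\qquad\int_{(1,\infty)}v^p\mu(\dd v)<\infty\iff p<\beta .
$$
In particular, if the branching measure of a generating equation has a finite first moment near zero, or a finite second moment near infinity, then it vanishes.
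\end{cor}

\begin{pf}
By monotonicity it suffices to take $p\in(1,2)$. By Fubini's theorem, the two moments are finite exactly when $J_\mu(z)z^{-1-p}$ is integrable over $(1,\infty)$ and over $(0,1)$, respectively. Now apply \eqref{bounds}.
\end{pf}

\subsection{Auxiliary results}

For $\mu\in\cM$ define the continuous increasing function
$$
\Phi(u)=\Phi_\mu(u):=1/J_\mu^{-1}(e^{-u}),\qquad u\in\R .
$$
We shall see that the kernel $\Phi(s+t)$ has finite rank in a nonlinear sense. Theorem \ref{thA} is thus a relative of Kronecker's description of Hankel kernels of finite rank.

\begin{dfn}
We write $\mu\in\cR_d$ if there are a real vector space $V$ of dimension at most $d$, vectors $\xi(s)$, $s\in\R$, which span $V$, and norms $N_t$, $t\in\R$, on $V$ such that
\begin{gather}
N_t\leq N_{t'}\leq e^{t'-t}N_t,\qquad t\leq t',\label{comp}\\
N_t(\xi(s))=\Phi_\mu(s+t),\qquad s,t\in\R .\label{hankel}
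\end{gather}
\end{dfn}

\begin{lem}\label{lrank}
\begin{enumerate}[a)]
\item Every measure attainable in dimension $d$ belongs to $\cR_d$.
\item Let $\mu_n\in\cR_d$, $\mu\in\cM$ and $a_n,b_n>0$. If $a_nJ_{\mu_n}(b_nz)\to J_\mu(z)$ for all $z>0$, then $\mu\in\cR_d$.
\end{enumerate}
\end{lem}

\begin{pf}
We start with a limit argument. Suppose that spaces $V_n$ of dimension at most $d$ carry vectors $\xi_n(s)$ and seminorms $N^n_t$ satisfying \eqref{comp}, and that
\begin{equation}\label{approx}
N_t^n(\xi_n(s))\longrightarrow\Phi_\mu(s+t),\qquad s,t\in\R .
\end{equation}
We claim that $\mu\in\cR_d$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. On the space of finite formal combinations of symbols $\xi(s)$ put
$$
N_t\Big(\sum_jc_j\xi(s_j)\Big):=\lim_{\mathcal U}N_t^n\Big(\sum_jc_j\xi_n(s_j)\Big).
$$
These are finite seminorms which satisfy \eqref{comp} and \eqref{hankel}. By \eqref{comp} they have a common kernel. Let $V$ be the quotient by this kernel. Given $s_0,\dots,s_d$, choose unit vectors $c^n\in\R^{d+1}$ with $\sum_jc^n_j\xi_n(s_j)=0$, and let $c=\lim_{\mathcal U}c^n$. Then $c\neq0$ and
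$$
N_0\Big(\sum_jc_j\xi(s_j)\Big)\leq\lim_{\mathcal U}\sum_j|c_j-c_j^n|\,N_0^n(\xi_n(s_j))=0 .
$$
So any $d+1$ of the spanning vectors are linearly dependent in $V$, which proves the claim.

$a)$ For $\tau>0$ consider the Luxemburg seminorm on $\R^d$,
\begin{equation}\label{lux}
\|\lambda\|_\tau:=\inf\Big\{r>0:\ \tau\int H\big(|\langle\lambda,y\rangle|/r\big)\nu(\dd y)\leq1\Big\}.
\end{equation}
Since $H(z/k)\leq H(z)/k$ for $k\geq1$, the seminorms $N^n_t:=\|\cdot\|_{e^t/n}$ satisfy \eqref{comp}. Put $\xi_n(s):=G(ne^s)$. By \eqref{proj}, $1/N^n_t(\xi_n(s))$ is the root $z$ of the equation
$$
n^{-1}e^tJ_m(z)+e^{s+t}J_\mu(z)=1 .
$$
This gives \eqref{approx}.

$b)$ Replacing $J_{\mu_n}(z)$ by $a_nJ_{\mu_n}(b_nz)$ translates $\Phi_{\mu_n}$ and multiplies it by a constant. Both operations preserve $\cR_d$, so we may take $a_n=b_n=1$. By monotonicity $\Phi_{\mu_n}\to\Phi_\mu$ pointwise, which is \eqref{approx}.
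\end{pf}

The next lemma says that $\Phi$ has no sharp peaks, even after an exponential tilt.

\begin{lem}\label{lpeak}
Let $\mu\in\cR_d$, $u,\theta\in\R$ and $l>0$. Then there is an integer $j$ with $0<|j|\leq d$ such that
$$
\Phi(u+jl)\,e^{-\theta jl}\geq\Phi(u)/d .
$$
\end{lem}

\begin{pf}
The vectors $e^{-\theta il}\xi(il)$, $i=0,\dots,d$, are linearly dependent. Hence one of them, say the $k$-th, is a combination of the others with coefficients in $[-1,1]$. Applying $N_{u-kl}$ we get
$$
e^{-\theta kl}\Phi(u)\leq\sum_{i\neq k}e^{-\theta il}\Phi(u+(i-k)l),
$$
and the sum has $d$ terms.
\end{pf}

\subsection{Proof of Theorem \ref{thA}}

We prove both assertions for every $\mu\in\cR_d$. By Lemma \ref{lrank} this is enough.

\medskip\noindent{\it Step 1: the indices.} Choose a basis $\xi(s_1),\dots,\xi(s_k)$ of $V$. By \eqref{comp} and \eqref{hankel}, $N_t(\xi(s_j))\leq e^{|s_j|}\Phi(t)$. The coordinates of a vector in this basis are bounded by a multiple of its norm $N_0$. Therefore
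\begin{equation}\label{dom}
N_t(\lambda)\leq C_0\Phi(t)N_0(\lambda),\qquad\lambda\in V,\ t\in\R,
\end{equation}
with a constant $C_0$. Taking $\lambda=\xi(s)$ shows that $\ln(C_0\Phi)$ is subadditive. It is also Lipschitz, by \eqref{comp}. By Fekete's lemma the finite limits $\gamma_\pm:=\lim_{u\to\pm\infty}u^{-1}\ln\Phi(u)$ exist, and
\begin{equation}\label{lower}
C_0\Phi(u)\geq e^{\gamma_+u}\quad(u>0),\qquad C_0\Phi(u)\geq e^{\gamma_-u}\quad(u<0).
\end{equation}
From $\Phi(0)\leq C_0\Phi(u)\Phi(-u)$ we get $\gamma_-\leq\gamma_+$. By \eqref{Jlim}, $e^{-u}\Phi(u)\to0$ as $u\to+\infty$ and $e^{-u}\Phi(u)^2\to0$ as $u\to-\infty$. Together with \eqref{lower} this gives $\gamma_+<1$ and $\gamma_->1/2$. So $\alpha:=1/\gamma_-$ and $\beta:=1/\gamma_+$ satisfy $1<\beta\leq\alpha<2$.

\medskip\noindent{\it Step 2: the upper bound.} Let $\varphi(u)$, $u\geq0$, denote either $\ln\Phi(u)-u/\beta$ or $\ln\Phi(-u)+u/\alpha$. This function is continuous, bounded below and $o(u)$ at infinity. For $\theta>0$ let
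$$
\Pi(\theta):=\max_{u\geq0}\big(\varphi(u)-\theta u\big),
$$
and let $u(\theta)$ be a maximizer. Then $u(\cdot)$ is nonincreasing, $\Pi$ is convex, and $\Pi'(\theta)=-u(\theta)$ almost everywhere. We claim that
\begin{equation}\label{incr}
u(\theta-h)-u(\theta+h)\geq\frac{u(\theta)}d-\frac{\ln d}h,\qquad0<h<\theta .
\end{equation}
We may assume $u(\theta)>0$. Lemma \ref{lpeak} with $l=u(\theta)/d$ gives a point $u'\geq0$ such that $|u'-u(\theta)|\geq u(\theta)/d$ and $\varphi(u')-\theta u'\geq\Pi(\theta)-\ln d$. Hence
$$
\Pi(\theta)-\ln d\mp hu'\leq\Pi(\theta\pm h)\leq\Pi(\theta)\mp h\,u(\theta\pm h).
$$
Thus $u'$ lies within distance $h^{-1}\ln d$ of the interval $[u(\theta+h),u(\theta-h)]$. This interval contains $u(\theta)$, and \eqref{incr} follows.

Put $\kappa:=\kappa_d/2$. We show that $\theta u(\theta)\leq\kappa$ for all $\theta>0$. Suppose that $\theta_0u(\theta_0)>\kappa$, and define recursively
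$$
u_n:=u(\theta_n),\qquad h_n:=2d\ln(2d)/u_n,\qquad\theta_{n+1}:=\theta_n-2h_n .
$$
As long as $\theta_{n+1}>0$, inequality \eqref{incr} with $\theta=\theta_n-h_n$ and $h=h_n$ gives $u_{n+1}\geq(1+\frac1{2d})u_n$. Since
$$
\frac{4d\ln(2d)}{u_0}\sum_{n\geq0}\Big(1+\frac1{2d}\Big)^{-n}=\frac\kappa{u_0}<\theta_0,
$$
induction shows that $\theta_n\geq\theta_0-\kappa/u_0>0$ for all $n$. Then $u_n\leq u(\theta_0-\kappa/u_0)$, which contradicts $u_n\to\infty$.

Integrating $\Pi'$ we obtain $\Pi(\theta)\leq\Pi(1)+\kappa\ln(1/\theta)$ for $\theta\leq1$. Therefore
$$
\varphi(u)\leq\Pi(1/u)+1\leq C+\kappa\ln u,\qquad u\geq1 .
$$
For the first choice of $\varphi$ and $z=1/\Phi(u)$ we have $z^{-\beta}J_\mu(z)=e^{\beta\varphi(u)}$. For the second choice and $z=1/\Phi(-u)$ we have $z^{-\alpha}J_\mu(z)=e^{\alpha\varphi(u)}$. In both cases $u\leq C(1+|\ln z|)$. This proves $(A)$.

\medskip\noindent{\it Step 3: rigidity.} Under the assumptions of $(B)$, \eqref{bounds} gives $J_\mu(z)\asymp z^\alpha$. So $h(u):=e^{-u/\alpha}\Phi(u)\asymp1$, and the index of regular variation of $J_\mu$ is $\alpha$. The inverse of $J_\mu$ varies regularly with index $1/\alpha$, see \cite[Theorem 1.5.12]{BGT}. This means that $h(s+t)/h(s)\to1$ as $s\to+\infty$, for every $t$.

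The vectors $\xi(s)/\Phi(s)$ lie on the unit sphere of $N_0$, so they converge along some sequence $s_n\to+\infty$. By \eqref{dom}, $e^{-t/\alpha}N_t\leq CN_0$ for all $t$. Consequently
$$
\frac{h(s_n+t)}{h(s_n)}=e^{-t/\alpha}N_t\Big(\frac{\xi(s_n)}{\Phi(s_n)}\Big)
$$
converges {\it uniformly} in $t\in\R$. The limit equals $1$, so $\sup h=\inf h$. Thus $J_\mu$ is a multiple of $z^\alpha$. \hfill$\square$

\subsection{Generating equations on a plane}\label{splane}

For $d=2$ the same method determines the equation itself. The case of independent, regularly varying coordinates is treated in \cite{BL22}.

\begin{tw}\label{thplane}
Let $d=2$ and $G(0)=0$. Suppose that \eqref{eq} is a generating equation whose branching measure is neither zero nor stable. Then $Q=0$ and, after a linear change of coordinates of the noise,
\begin{enumerate}[a)]
\item $G(x)=(x^{1/\alpha},x^{1/\beta})$ with $1<\beta<\alpha<2$,
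\item $\nu$ is carried by $[0,\infty)^2$, and its image under $D_x=\mathrm{diag}(x^{1/\alpha},x^{1/\beta})$ equals $x\nu$ for all $x>0$.
\end{enumerate}
Conversely, if $Q=0$, $a)$ and $b)$ hold and $F(x)=ax+b$ with $b\geq0$, then \eqref{eq} is a generating equation.
\end{tw}

\begin{pf}
Here $m=0$, so \eqref{comp} and \eqref{hankel} hold on $\R^2$ for $\xi(s)=G(e^s)$ and the seminorms $N_t=\|\cdot\|_{e^t}$ from \eqref{lux}. As $\mu$ is not stable, $\ln\Phi$ is not affine.

If the common kernel of the $N_t$ were nontrivial, these seminorms would be proportional. Then $\Phi(s+t)\Phi(0)=\Phi(s)\Phi(t)$, which is excluded. So the $N_t$ are norms, and the closed convex cone
$$
\Gamma:=\{\lambda:\ \langle\lambda,y\rangle\geq0\text{ for $\nu$-almost all }y\}
$$
contains no line. It is an angle of opening less than $\pi$, and by \eqref{proj} it contains all $\xi(s)$.

If $\xi(s)$ and $\xi(s+l)$ have the same direction, then $\ln\Phi(\cdot+l)-\ln\Phi(\cdot)$ is constant. The numbers $l$ with the latter property form a closed proper subgroup of $\R$, hence a discrete one. A continuous real function on $\R$ which is not injective takes equal values at arbitrarily close points. So the polar angle of $\xi(s)$ is strictly monotone. It follows that the limits $\lambda_\pm:=\lim_{s\to\pm\infty}\xi(s)/\Phi(s)\in\Gamma$ exist and are linearly independent, and
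$$
\xi(s)=k_-(s)\lambda_-+k_+(s)\lambda_+,\qquad k_\pm(s)>0 .
$$
The functions $N_t(\lambda_\pm)=\lim_{s\to\pm\infty}\Phi(s+t)/\Phi(s)$ are continuous and multiplicative in $t$. By the definition of $\alpha$ and $\beta$ in Step 1 above, $N_t(\lambda_-)=e^{t/\alpha}$ and $N_t(\lambda_+)=e^{t/\beta}$. In particular, $J_\mu$ varies regularly at zero.

If $\alpha=\beta$, then $\Phi(t)=N_t(\xi(0))\leq Ce^{t/\alpha}$, and $\mu$ is stable by Theorem \ref{thA}$(B)$. Hence $\beta<\alpha$. The triangle inequality now gives
$$
k_+(s)=\lim_{t\to+\infty}e^{-t/\beta}\Phi(s+t)=e^{s/\beta}k_+(0),\qquad k_-(s)=\lim_{t\to-\infty}e^{-t/\alpha}\Phi(s+t)=e^{s/\alpha}k_-(0).
$$
In the basis $k_-(0)\lambda_-,\,k_+(0)\lambda_+$ we obtain $a)$. In the dual coordinates $\nu$ is carried by the quadrant.

Every $\lambda\in(0,\infty)^2$ equals $zG(r)$ for some $z,r>0$, and then $D_x\lambda=zG(xr)$. By \eqref{proj}, the Laplace transforms of $D_xZ(1)$ and $Z(x)$ agree on $(0,\infty)^2$, so these vectors have the same law. This gives $b)$ and $D_xQD_x=xQ$. The last identity forces $Q=0$, because $\alpha,\beta<2$.

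The converse follows from the second part of the proof of Proposition \ref{pcan}.
\end{pf}

\section{Noise with dependent stable coordinates}\label{s4}

\subsection{Main results}

A measure of the form \eqref{layered} with a continuous function $\ell:[0,1]\to(0,\infty)$ will be called {\it layered}, and $\ell$ will be called its {\it profile}. The name comes from the layered stable processes of Houdr\'e and Kawai \cite{HK}. The restrictions $\alpha<2$ and $\beta>1$ say only that $\mu\in\cM$.

\begin{tw}\label{thB}
Let $\mu$ be a layered measure whose profile $\ell$ is H\"older continuous, with any positive exponent. The following conditions are equivalent.
\begin{enumerate}[a)]
\item $\mu$ is attainable.
\item Either $\beta<\alpha$, or $\beta=\alpha$ and $\ell$ is constant.
\item $\mu$ is canonical.
\end{enumerate}
If they hold, then for all admissible $(a,b,c,m)$ the CBI process with generator \eqref{gen} is the unique strong solution of an equation \eqref{can} with $\alpha_1,\dots,\alpha_g\in[\beta,\alpha]$.
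\end{tw}

\begin{ex}
{\rm Let $1<\beta<\alpha<2$ and $\delta>0$. The densities
$$
\max\{v^{-1-\alpha},v^{-1-\beta}\},\qquad e^{-v}+\delta v^{-1-\alpha}+\delta v^{-1-\beta}
$$
are produced exactly by finitely many stable processes. No L\'evy martingale, of any dimension, produces the densities
$$
\min\{v^{-1-\alpha},v^{-1-\beta}\},\qquad e^{-v}+\delta v^{-1-\alpha}.
$$}
\end{ex}

The next result shows that some regularity of the profile is needed, and that the dimension has to depend on the profile.

\begin{prop}\label{sharp}
Fix $1<\beta<\alpha<2$.
\begin{enumerate}[a)]
\item For every $d$ there is a polynomial profile for which $\mu$ is not attainable in dimension $d$.
\item The profiles for which $\mu$ is attainable form a set of first category in the space of all positive continuous profiles, with the uniform topology.
\end{enumerate}
\end{prop}

\begin{pf}
Let $E_d$ be the set of profiles with $\mu\in\cR_d$. It is closed by Lemma \ref{lrank}$b)$. Suppose that $\ell$ is an interior point of $E_d$. Take a continuous, nonzero function $\chi\geq0$ with compact support in $(0,\infty)$ and with a small supremum. Then the profiles $\ell(r)+\chi(nr/(1-r))$, $n\geq1$, belong to $E_d$. For the corresponding measures $\mu_n$,
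$$
n^{-\alpha}J_{\mu_n}(nz)=\int_0^\infty H(zv)\Big[\ell\Big(\frac v{n+v}\Big)+\chi(v)\Big]\frac{(1+v/n)^{\alpha-\beta}}{v^{1+\alpha}}\,\dd v .
$$
By dominated convergence and Lemma \ref{lrank}$b)$, the measure $\tilde\mu(\dd v)=(\ell(0)+\chi(v))v^{-1-\alpha}\dd v$ belongs to $\cR_d$. It is not stable, although $z^{-\alpha}J_{\tilde\mu}(z)$ is bounded and has a positive limit at zero. This contradicts Theorem \ref{thA}$(B)$, which was proved for all of $\cR_d$. So $E_d$ is closed and nowhere dense. Both claims now follow from Lemma \ref{lrank}$a)$ and the density of polynomials.
\end{pf}

The substance of Theorem \ref{thB} is the implication $b)\Rightarrow c)$. Canonical measures form a convex cone. We show that, in a suitable Banach space of densities, this cone is dense among the positive elements and has an interior point. Convexity then turns approximate representation into exact representation. The interior point comes from solving a convolution equation whose kernel is singular enough for the solution to lose less smoothness than the profile has.

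\subsection{Auxiliary results}\label{sauxB}

In this subsection $1<\beta<\alpha<2$ and $\eta\in(0,1)$ are fixed. The {\it log-density} of a measure $\mu$ is the function $w$ on $\R$ with $\mu(\dd v)=w(\ln v)\dd v/v$. We write
$$
e_s(t):=e^{-st},\qquad\widehat h(s):=\int_\R e^{st}h(t)\dd t,
$$
so that $e_s*h=\widehat h(s)e_s$. A {\it mollifier} is a nonnegative function in $C_c^\infty(\R)$ with integral $1$.

Let $\cP$ be the set of the functions $f_y$, $y\in\Lambda$, over all finite sets of indices in $[\beta,\alpha]$. For $f\in\cP$ let $w_f$ be the log-density of $\mu_f$. Let $\cC$ be the set of log-densities of canonical measures with indices in $[\beta,\alpha]$. By merging sets of indices we see that $\cC$ is a convex cone. Since $w_{e^rf}(t)=w_f(t-r)$,
\begin{equation}\label{conv}
w_f*\rho\in\cC\quad\text{if } f\in\cP,\ \rho\geq0\ \text{ and }\ 0<\widehat\rho(\alpha_k)<\infty\ \text{ for all indices $\alpha_k$ of $f$}.
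\end{equation}

Let $\cH$ be the closure of $C_c^\infty(\R)$ in the H\"older norm
$$
\|h\|_\eta:=\sup_t|h(t)|+\sup_{t\neq t'}\frac{|h(t)-h(t')|}{|t-t'|^\eta}.
$$
Its elements vanish at infinity. It contains every function whose H\"older norms of some order $\eta'\in(\eta,1]$ on the intervals $[t,t+1]$ are finite and tend to zero as $|t|\to\infty$. Multiplication by a bounded Lipschitz function is a bounded operator on $\cH$. For a weight $\omega$ we give $\omega\cH$ the norm $\|h/\omega\|_\eta$. Our weights will be sums of two exponentials or reciprocals of such sums. Translations then act strongly continuously on $\omega\cH$, so $h*\phi\to h$ when the support of the mollifier $\phi$ shrinks to $0$.

We first construct the kernel.

\begin{lem}\label{lker}
Let $\beta\leq p<q\leq\alpha$, and let $n\geq3$ be odd. There exist $f\in\cP$ and a real $\chi\in C_c^\infty(\R)$ such that $K:=w_f$ and $K_0:=K-K*\chi$ have the following properties.
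\begin{enumerate}[a)]
\item Near $-\infty$ and near $+\infty$, respectively, $K$ is given by convergent series
$$
K=\sum_{j\geq0}a_je_{s_j},\qquad K=\sum_{j\geq0}a'_je_{s'_j},
$$
where $(s_j)$ is a decreasing and $(s_j')$ an increasing arithmetic progression. All indices of $f$ lie in $[s_0',s_0]\subset(p,q)$.
\item The integral $\widehat K_0(s)$ converges absolutely in a strip wider than $p\leq\re s\leq q$. As $|s|\to\infty$ with $p\leq\re s\leq q$,
\begin{equation}\label{symbol}
|\widehat K_0(s)|\asymp|s|^{-1/n},\qquad\frac{\dd}{\dd s}\widehat K_0(s)=O(|s|^{-1-1/n}).
\end{equation}
\end{enumerate}
\end{lem}

\begin{pf}
Choose $\gamma,\delta>0$ with $1/q<\gamma<\gamma':=\gamma+(n-1)\delta<1/p$, and put
$$
f(x):=C\int_0^xr^{\gamma-1}(1-r^\delta)^{n-1}\dd r,
$$
where $C$ is such that $f(1)=1$. This is a combination of the powers $x^{\gamma+j\delta}$, $0\leq j<n$. It is increasing because $n-1$ is even. So $f\in\cP$, and by \eqref{tail}
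$$
K(t)=-\frac{\dd}{\dd t}\,\frac1{f^{-1}(e^t)} .
$$

$a)$ Write $v=f(x)=x^\gamma P(x^\delta)$, where $P$ is a polynomial with $P(0)>0$. Then $v^{\delta/\gamma}=x^\delta P(x^\delta)^{\delta/\gamma}$, so near zero $x^\delta$ is an analytic function of $v^{\delta/\gamma}$. Hence $1/x=v^{-1/\gamma}P(x^\delta)^{1/\gamma}$ equals $v^{-1/\gamma}$ times a convergent power series in $v^{\delta/\gamma}$. This gives the first series, with $s_j=(1-j\delta)/\gamma$. The same argument with $x^{-\delta}$ in place of $x^\delta$ gives the second one, with $s_j'=(1+j\delta)/\gamma'$.

$b)$ Only finitely many of the numbers $s_j,s_j'$ lie in $[p,q]$. Distinct exponentials are linearly independent, so we can choose $\chi$ with $\widehat\chi=1$ at all these points. The corresponding terms cancel in the expansions of $K_0$. Therefore $e^{rt}K_0(t)$ and its derivatives decay exponentially at $\pm\infty$, uniformly in $r\in[p,q]$.

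The function $\psi(u):=\ln f(e^u)$ is analytic. It has a positive derivative except at $u=0$, where it has a zero of order $n$. So $K$ is smooth on $\R\setminus\{0\}$. Near zero, $\psi^{-1}(t)$ is an analytic function of the real root $t^{1/n}$, with a positive derivative. It follows that
$$
K(t)=|t|^{1/n-1}k(t^{1/n})\quad\text{near }0,\qquad k\text{ analytic},\quad k(0)>0 .
$$
The function $K*\chi$ is smooth. Put $K_1(t):=k(0)|t|^{1/n-1}e^{-3|t|}$ and $s=r+i\tau$ with $r\in[p,q]$. As $|\tau|\to\infty$,
$$
\widehat K_1(s)=k(0)\Gamma(1/n)\big[(3-s)^{-1/n}+(3+s)^{-1/n}\big]\sim2k(0)\Gamma(1/n)\cos\Big(\frac\pi{2n}\Big)|\tau|^{-1/n}.
$$
Lemma \ref{lfourier}$a)$ in the Appendix applies to $e^{rt}(K_0-K_1)(t)$ with $\theta=2/n$. It gives $\widehat K_0(s)-\widehat K_1(s)=O(|\tau|^{-2/n})$, which proves the first relation in \eqref{symbol}. The function $te^{rt}K_0(t)$ is absolutely continuous, and the same lemma applies to its derivative with $\theta=1/n$. This proves the second relation. All estimates are uniform in $r$.
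\end{pf}

For $p<q$ put $X_{[p,q]}:=(e^{pt}+e^{qt})^{-1}\cH$.

\begin{lem}\label{lpert}
Let $\beta\leq p<q\leq\alpha$. There exist a closed subspace $Y\subset X_{[p,q]}$ of finite codimension and a function $w_0\in C^1(\R)$ such that
\begin{enumerate}[a)]
\item $w_0+h\in\cC$ for all $h\in Y$ with $\|h\|\leq1$,
\item near $-\infty$, $w_0$ is a finite combination of functions $e_s$, $s\in[p,q]$, plus a remainder which is $o(e_p)$ together with its derivative. Near $+\infty$ the same holds with another combination and a remainder $o(e_q)$.
\end{enumerate}
\end{lem}

\begin{pf}
Apply Lemma \ref{lker} with $n>1/\eta$. By \eqref{symbol}, $\widehat K_0$ has finitely many zeros in the strip $p\leq\re s\leq q$. Choose $p_1\in(p,s_0')$ and $q_1\in(s_0,q)$ different from their real parts and from all $s_j,s_j'$. Put $\rho_0:=\min\{e_{p_1},e_{q_1}\}$. Then
$$
K*\rho_0(t)=e^{-p_1t}\int_t^\infty e^{p_1u}K(u)\dd u+e^{-q_1t}\int_{-\infty}^te^{q_1u}K(u)\dd u<\infty .
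$$
This function is of class $C^1$, since the terms $\mp K(t)$ in its derivative cancel. Integrating the series of Lemma \ref{lker}$a)$ term by term, we see that it satisfies $b)$. We shall take $w_0$ to be a multiple of it.

For $h\in X_{[p,q]}$, the function $\widehat h$ is holomorphic in $p<\re s<q$ and bounded in the strip $\Sigma:=\{p_1\leq\re s\leq q_1\}$. Let $Y$ consist of those $h$ for which $\widehat h/\widehat K_0$ has no pole in $\Sigma$. This imposes finitely many continuous linear conditions.

Let $h\in Y$, and suppose first that $h$ is a linear combination of mollified elements of $Y$. Then $\widehat h$ decays in $\Sigma$ faster than any power. By Cauchy's theorem, the real function
$$
\rho(t):=\frac1{2\pi}\int_\R e^{-(r+i\tau)t}\,\frac{\widehat h(r+i\tau)}{\widehat K_0(r+i\tau)}\,\dd\tau
$$
does not depend on $r\in[p_1,q_1]$. By Fubini's theorem, $K_0*\rho=h$. For $r=p_1$ and $r=q_1$, the function $M(\tau)=1/\widehat K_0(r+i\tau)$ satisfies the assumption of Lemma \ref{lfourier}$b)$ with $\theta=1/n<\eta$, by \eqref{symbol}. So $\sup_t|e^{rt}\rho(t)|\leq C\|e^{rt}h\|_\eta\leq C\|h\|$ for these two values of $r$. In other words,
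\begin{equation}\label{rho}
K_0*\rho=h,\qquad|\rho|\leq C\|h\|\rho_0 .
\end{equation}
The map $h\mapsto\rho$ is linear, and the functions $h$ just considered are dense in $Y$. Passing to the limit, we find for every $h\in Y$ a function $\rho$ satisfying \eqref{rho}.

Put $\tilde\rho:=\rho-\chi*\rho$. Then $|\tilde\rho|\leq C_1\|h\|\rho_0$ with $C_1$ independent of $h$, and $K*\tilde\rho=h$. Let $w_0:=2C_1K*\rho_0$. For $\|h\|\leq1$,
$$
w_0+h=K*(2C_1\rho_0+\tilde\rho),\qquad C_1\rho_0\leq2C_1\rho_0+\tilde\rho\leq3C_1\rho_0 .
$$
The indices of $f$ lie in $(p_1,q_1)$, so $w_0+h\in\cC$ by \eqref{conv}.
\end{pf}

We turn to approximation. Let $0<\varepsilon<(\alpha-\beta)/4$, and put
$$
\omega:=e_{\alpha-\varepsilon}+e_{\beta+\varepsilon},\qquad I_-:=[\alpha-\varepsilon,\alpha-\tfrac23\varepsilon],\qquad I_+:=[\beta+\tfrac23\varepsilon,\beta+\varepsilon].
$$
For a finite set $S\subset I_-\cup I_+$ consider the Banach space
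\begin{equation}\label{X}
X:=\mathrm{span}\big\{e_s:\ s\in S\cup\{\alpha,\beta\}\big\}\oplus\omega\cH .
\end{equation}
The sum is direct, because no nonzero element of the first summand is $o(\omega)$ at both ends of the line. Every $w\in X$ satisfies $|w|\leq C\|w\|_X(e_\alpha+e_\beta)$. So the set
$$
X^+:=\Big\{w\in X:\ \inf\frac w{e_\alpha+e_\beta}>0\Big\}
$$
is open and nonempty.

\begin{lem}\label{ldense}
The closure of $\cC\cap X$ in $X$ contains $X^+$.
\end{lem}

\begin{pf}
Let $w\in X^+$ and $T(v):=\int_{\ln v}^\infty w(t)\dd t$. Define an increasing $C^1$ function $U$ on $(0,\infty)$ by $T(U(x))=1/x$. Then
\begin{equation}\label{Uprime}
xU'(x)=\frac{vT(v)}{w(\ln v)}\ \text{ at }v=U(x),\qquad xU'(x)\asymp U(x)\asymp x^{1/\alpha}+x^{1/\beta}.
\end{equation}
By \eqref{tail}, $w$ is the log-density of $\mu_U$. We shall approximate $U$ by elements of $\cP$.

\medskip\noindent{\it Step 1: expansions.} Let $\varepsilon_j\in[\frac23\varepsilon,\varepsilon]$ be the numbers $\alpha-s$, $s\in S\cap I_-$. As $v\to0$, both $v^\alpha w(\ln v)$ and $v^\alpha T(v)$ are of the form
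\begin{equation}\label{form}
c_0+\sum_jc_jv^{\varepsilon_j}+o(v^\varepsilon),\qquad c_0>0 .
\end{equation}
Since $\varepsilon_i+\varepsilon_j>\varepsilon$, this form is preserved by products and by real powers. For $v=U(x)$ the equation $T(v)=1/x$ shows that $v/x^{1/\alpha}$ is of the form \eqref{form}. By \eqref{Uprime}, so is $xU'(x)/x^{1/\alpha}$. In particular $v=Cx^{1/\alpha}(1+O(v^{2\varepsilon/3}))$, so $v^{\varepsilon_j}=(Cx^{1/\alpha})^{\varepsilon_j}+o(x^{\varepsilon/\alpha})$.

Put $\gamma_1:=(1+\varepsilon)/\alpha$ and $\gamma_2:=(1-\varepsilon)/\beta$. Then $\gamma_1<\gamma_2$ by the choice of $\varepsilon$. We have shown that, as $x\to0$, $xU'(x)$ is a finite combination of powers with exponents in $[1/\alpha,\gamma_1]$, plus $o(x^{\gamma_1})$. In the same way, as $x\to\infty$, it is a finite combination of powers with exponents in $[\gamma_2,1/\beta]$, plus $o(x^{\gamma_2})$. Let $P_0$ be the sum of these two combinations, and let $\Omega(x):=x^{\gamma_1}+x^{\gamma_2}$. Then $(xU'-P_0)/\Omega$ belongs to the space $C_0(0,\infty)$ of continuous functions vanishing at $0$ and at $\infty$.

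\medskip\noindent{\it Step 2: approximation of $U$.} The functions $x^\gamma/\Omega(x)$, $\gamma\in(\gamma_1,\gamma_2)$, span a dense subspace of $C_0(0,\infty)$. Indeed, suppose that a finite signed measure $\pi$ annihilates them. Then the holomorphic function $\gamma\mapsto\int x^\gamma\Omega(x)^{-1}\pi(\dd x)$ vanishes in the whole strip $\gamma_1<\re\gamma<\gamma_2$, and $\pi=0$ by uniqueness of the Fourier transform.

Hence for every $\theta>0$ there is a finite combination $P$ of powers with exponents in $[1/\alpha,1/\beta]$ such that $|xU'-P|\leq\theta\Omega$, and $xU'-P=o(\Omega)$ at $0$ and at $\infty$. Put $f(x):=\int_0^xP(r)\dd r/r$. We have $\Omega\leq2(x^{1/\alpha}+x^{1/\beta})$, so \eqref{Uprime} gives $P>0$ for small $\theta$. For small $\theta$, therefore,
$$
f\in\cP,\qquad|f-U|\leq2\theta\Omega\leq U/2,\qquad f-U=o(\Omega)\ \text{ at $0$ and at $\infty$}.
$$

\medskip\noindent{\it Step 3: approximation of $w$.} Let $E(t):=\mu_f((e^t,\infty))-T(e^t)$, so that $E'=w-w_f$. For $e^t=f(x)$ we have $E(t)=T(U(x))-T(f(x))$ and $\Omega(x)/U(x)\asymp e^{-\varepsilon|t|}$. Consequently
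$$
|E(t)|\leq C(e_\alpha+e_\beta)(t)\,\frac{|f(x)-U(x)|}{U(x)}\leq C\omega(t)\,\frac{|f(x)-U(x)|}{\Omega(x)},
$$
with $C$ independent of $\theta$. So $|E|\leq C\theta\omega$, and $E=o(\omega)$ at $\pm\infty$.

For a mollifier $\phi$ we have $w*\phi-w_f*\phi=E*\phi'$. This function and its derivative $E*\phi''$ are bounded by $C_\phi\theta\omega$ and are $o(\omega)$ at $\pm\infty$. Hence $E*\phi'$ belongs to $\omega\cH$, and its norm tends to zero with $\theta$. By \eqref{conv}, $w_f*\phi\in\cC\cap X$. Thus $w*\phi$ lies in the closure of $\cC\cap X$. Finally, $w*\phi\to w$ in $X$ as the support of $\phi$ shrinks to $0$.
\end{pf}

\subsection{Proof of Theorem \ref{thB}}\label{sproofB}

The implication $c)\Rightarrow a)$ is contained in Proposition \ref{pcan}.

\medskip\noindent$a)\Rightarrow b)$. By Corollary \ref{mom}, the numbers $\alpha,\beta$ in \eqref{layered} are the indices from Theorem \ref{thA}. Hence $\beta\leq\alpha$. If $\beta=\alpha$, then
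$$
z^{-\alpha}J_\mu(z)=\int_0^\infty H(v)\,\ell\Big(\frac v{z+v}\Big)\frac{\dd v}{v^{1+\alpha}}
$$
is bounded and has a positive limit as $z\to0$. By Theorem \ref{thA}$(B)$, $\mu$ is stable, so $\ell$ is constant.

\medskip\noindent$b)\Rightarrow c)$. A stable measure is canonical with $g=1$. So let $\beta<\alpha$, let $\eta_0\in(0,1]$ be a H\"older exponent of $\ell$, and fix
$$
0<\eta<\eta_0,\qquad0<\varepsilon<\min\{\eta_0,(\alpha-\beta)/4\}.
$$
Apply Lemma \ref{lpert} with $[p,q]=I_-$ and with $[p,q]=I_+$. Denote the resulting subspaces and functions by $Y_-,w_-$ and $Y_+,w_+$. Let $S$ consist of the exponents appearing in the combination for $w_-$ near $-\infty$ and in the combination for $w_+$ near $+\infty$. Define $X$ by \eqref{X}. After subtracting these combinations from $w_-$ and $w_+$ we are left with $C^1$ functions which, together with their derivatives, are $o(\omega)$ at both ends of the line. So $w_\pm\in X$.

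\medskip\noindent{\it The log-density $w$ of $\mu$ belongs to $X^+$.} We have
$$
w(t)=\ell\Big(\frac{e^t}{1+e^t}\Big)(1+e^t)^{\alpha-\beta}e^{-\alpha t}\asymp e_\alpha(t)+e_\beta(t).
$$
The $\eta_0$-H\"older norm on $[t,t+1]$ of the function $w/e_\alpha-\ell(0)$ is $O(e^{-\eta_0|t|})$ as $t\to-\infty$. The same is true of $w/e_\beta-\ell(1)$ as $t\to+\infty$. Since $\varepsilon<\eta_0$ and $\eta<\eta_0$, it follows that $w-\ell(0)e_\alpha-\ell(1)e_\beta\in\omega\cH$.

\medskip\noindent{\it The cone $\cC\cap X$ has an interior point.} Let $\zeta$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The maps $h\mapsto\zeta h$ and $h\mapsto(1-\zeta)h$ are bounded from $\omega\cH$ to $X_{I_-}$ and to $X_{I_+}$, respectively. Therefore
$$
Y:=\{h\in\omega\cH:\ \zeta h\in Y_-,\ (1-\zeta)h\in Y_+\}
$$
is a closed subspace of finite codimension in $X$. By Lemma \ref{lpert}$a)$, there is $r>0$ such that $w_-+w_++h\in\cC$ for all $h\in Y$ with $\|h\|_X<r$.

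By Lemma \ref{ldense}, the linear span of $\cC\cap X$ is dense in $X$. So it is mapped onto the finite-dimensional space $X/Y$. Choose $w_1,\dots,w_k\in\cC\cap X$ whose classes form a basis of $X/Y$. The set
$$
\Big\{w_-+w_++h+\sum_{i=1}^kt_iw_i:\ h\in Y,\ \|h\|_X<r,\ t_1,\dots,t_k>0\Big\}
$$
is nonempty, open in $X$ and contained in $\cC$. Let $w_*$ be one of its points.

\medskip\noindent{\it Conclusion.} Since $X^+$ is open, $w-\delta w_*\in X^+$ for some $\delta>0$. By Lemma \ref{ldense} there is $\tilde w\in\cC\cap X$ so close to $w-\delta w_*$ that $(w-\tilde w)/\delta$ lies in the open set above. Then
$$
w=\tilde w+\delta\cdot\frac{w-\tilde w}\delta\in\cC .
$$
Thus $\mu$ is canonical, with indices in $[\beta,\alpha]$. The last assertion of the theorem follows from Proposition \ref{pcan}. \hfill$\square$

\section{Appendix}

\begin{pf}[Proof of Proposition \ref{pcan}]
We use the familiar description of an operator stable L\'evy measure as a mixture of measures on orbits, which goes back to \cite{Sh}. Put
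$$
\nu(A):=\int_\Lambda\int_0^\infty\mathbf 1_A(D_ry)\,\frac{\dd r}{r^2}\,\sigma(\dd y).
$$
Since $f_{D_ry}(x)=f_y(rx)$, the measure $\nu$ is carried by $\Lambda$. Its image under $D_x$ is $x\nu$. For $v>0$,
$$
\nu\{\pm y_k>v\}=v^{-\alpha_k}\int_\Lambda\max\{\pm y_k,0\}^{\alpha_k}\sigma(\dd y).
$$
So $\int(|y|\wedge|y|^2)\nu(\dd y)<\infty$, and the pure jump L\'evy martingale with L\'evy measure $\nu$ has $\alpha_k$-stable coordinates. For $G(x)=(x^{1/\alpha_1},\dots,x^{1/\alpha_g})$ we have $\langle G(x),D_ry\rangle=f_y(xr)$. Hence $\nu_{G(x)}=x\mu$, and in particular $\mu\in\cM$.

For existence and uniqueness we use the following special case of a theorem of Dawson and Li \cite[Theorem 2.5]{DL}. Consider an equation on $[0,\infty)$ with an affine drift which is nonnegative at zero, the diffusion coefficient $\sqrt{2cx}$, an additive subordinator with finite mean, and compensated jumps $j(x,y)$ with intensity $\nu(\dd y)$. Suppose that $j(0,y)=0$, that $j(x,y)$ is nondecreasing in $x$, and that $l:=j(x,y)-j(x',y)$ satisfies
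\begin{equation}\label{YW}
\int(|l|\wedge l^2)\,\nu(\dd y)\leq C|x-x'|,\qquad x,x'\geq0 .
\end{equation}
Then the equation has a unique nonnegative strong solution.

In \eqref{can} we move the compensator of $L$ into the drift, whose value at zero becomes $b-\int v\,m(\dd v)\geq0$. The function $j(x,y)=f_y(x)$ is nondecreasing in $x$ for $y\in\Lambda$. By subadditivity of the powers, $|l|\leq|D_{|x-x'|}y|_1$, where $|y|_1=\sum_k|y_k|$. By the scaling of $\nu$, the left side of \eqref{YW} is at most $|x-x'|\int(|y|_1\wedge|y|_1^2)\nu(\dd y)$. So the theorem applies. By It\^o's formula and the identity $\nu_{G(x)}=x\mu$, the solution solves the martingale problem for \eqref{gen}. It is therefore the corresponding CBI process, see \cite{KW} and \cite[Section 9.5]{Li}.
\end{pf}

The following Fourier estimates are standard. We write $\Op(M)$ for the Fourier multiplier with symbol $M$.

\begin{lem}\label{lfourier}
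Let $0<\theta<1$.
\begin{enumerate}[a)]
\item If $h\in C^1(\R\setminus\{0\})$ is integrable and $|h(t)|+|th'(t)|\leq C_1|t|^{\theta-1}$, then $|\widehat h(i\tau)|\leq C|\tau|^{-\theta}$, where $C$ depends only on $C_1$ and $\theta$.
\item Let $\theta<\eta<1$, and let $M\in C^1(\R)$ satisfy $|M(\tau)|+(1+|\tau|)|M'(\tau)|\leq C_1(1+|\tau|)^\theta$. Then $\|\Op(M)h\|_\infty\leq C\|h\|_\eta$ for all Schwartz functions $h$.
\end{enumerate}
\end{lem}

\begin{pf}
$a)$ The integral over $|t|\leq1/|\tau|$ is $O(|\tau|^{-\theta})$. On the complement we integrate by parts. The boundary terms are $O(|\tau|^{-\theta})$, and so is $|\tau|^{-1}\int_{1/|\tau|}^\infty t^{\theta-2}\dd t$.

$b)$ Take a smooth dyadic partition of unity $1=\sum_{j\geq0}\zeta_j$, and smooth dyadic cut-offs $\tilde\zeta_j$ equal to $1$ on the support of $\zeta_j$. For $j\geq1$ the kernels of $\Op(\zeta_j)$ are rescalings of one Schwartz function with integral zero. Hence $\|\Op(\zeta_j)h\|_\infty\leq C2^{-j\eta}\|h\|_\eta$ for all $j\geq0$. By the Schwarz inequality and Plancherel's theorem, the kernel of $\Op(M\tilde\zeta_j)$ has $L^1$ norm at most
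$$
C\|M\tilde\zeta_j\|_{L^2}^{1/2}\,\|(M\tilde\zeta_j)'\|_{L^2}^{1/2}\leq C2^{j\theta}.
$$
It remains to sum the series $\Op(M)h=\sum_j\Op(M\tilde\zeta_j)\Op(\zeta_j)h$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BL22} M. Barski, R. \L ochowski, CIR equations with multivariate L\'evy noise, arXiv:2204.07245 (2022).

\bibitem{BL24a} M. Barski, R. \L ochowski, Affine term structure models driven by independent L\'evy processes, arXiv:2402.07503 (2024).

\bibitem{BL24b} M. Barski, R. \L ochowski, On the reducibility of affine models with dependent L\'evy factors, arXiv:2407.21425 (2024).

\bibitem{BZ} M. Barski, J. Zabczyk, On CIR equations with general factors, {\it SIAM J. Financial Math.} 11 (2020), 131--147.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, {\it Regular Variation}, Cambridge University Press, 1987.

\bibitem{CIR} J. C. Cox, J. E. Ingersoll, S. A. Ross, A theory of the term structure of interest rates, {\it Econometrica} 53 (1985), 385--407.

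\bibitem{DL} D. A. Dawson, Z. Li, Stochastic equations, flows and measure-valued processes, {\it Ann. Probab.} 40 (2012), 813--857.

\bibitem{Fil} D. Filipovi\'c, A general characterization of one factor affine term structure models, {\it Finance Stoch.} 5 (2001), 389--412.

\bibitem{HK} C. Houdr\'e, R. Kawai, On layered stable processes, {\it Bernoulli} 13 (2007), 252--278.

\bibitem{JMS} Y. Jiao, C. Ma, S. Scotti, Alpha-CIR model with branching processes in sovereign interest rate modeling, {\it Finance Stoch.} 21 (2017), 789--813.

\bibitem{KW} K. Kawazu, S. Watanabe, Branching processes with immigration and related limit theorems, {\it Theory Probab. Appl.} 16 (1971), 36--54.

\bibitem{KS} P. Kern, H.-P. Scheffler, Semistable distributions as marginals of operator stable laws, {\it Statist. Probab. Lett.} 226 (2025), 110458.

\bibitem{Li} Z. Li, {\it Measure-Valued Branching Markov Processes}, Springer, 2011.

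\bibitem{MS} M. M. Meerschaert, H.-P. Scheffler, One-dimensional marginals of operator stable laws and their domains of attraction, {\it Publ. Math. Debrecen} 55 (1999), 487--499.

\bibitem{Sh} M. Sharpe, Operator-stable probability distributions on vector groups, {\it Trans. Amer. Math. Soc.} 136 (1969), 51--65.

\end{thebibliography}

\end{document}
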